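\documentclass[10pt,reqno]{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}
\title[Weak compactness in the predual of non-commutative $H^\infty$]
{On weak compactness in the predual of non-commutative $H^\infty$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A short proof is given of Ueda's theorem that, for any non-commutative $H^\infty$-algebra $A=H^\infty(M,\tau)$, Hahn--Banach extension lifts weakly relatively compact subsets of $M_\star/A_\perp$ to weakly relatively compact subsets of $M_\star$. The only result on $H^\infty$-algebras that it uses is Arveson's factorization theorem.
\end{abstract}

\maketitle

\section{Introduction}

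The algebra $H^\infty(\mathbb{D})$ of bounded analytic functions on the unit disk is the dual of $L^1(\mathbb{T})/H^1_0$. A basic fact about this quotient is that each of its weakly relatively compact subsets is the image of a weakly relatively compact subset of $L^1(\mathbb{T})$. This was found in the 1970s, see Kisljakov \cite{Kisljakov}, Delbaen \cite{Delbaen} and Pe{\l}czy\'nski \cite[\S7]{Pelczynski}. These notes concern its non-commutative version.

The setting is due to Arveson \cite{Arveson}. Fix a von Neumann algebra $M$ and a faithful normal tracial state $\tau$ on it. Let $A\subseteq M$ be a $\sigma$-weakly closed unital subalgebra, put $A^*:=\{a^*\,|\,a\in A\}$, and let $E$ be the $\tau$-preserving conditional expectation onto $D:=A\cap A^*$. We say that $A$ is a (finite tracial) non-commutative $H^\infty$-algebra, and write $A=H^\infty(M,\tau)$, when $E|_A$ is multiplicative and $A+A^*$ is $\sigma$-weakly dense in $M$. Banach space duals and preduals are marked with $\star$. Thus $A=(M_\star/A_\perp)^\star$, where $A_\perp$ consists of the elements of $M_\star$ vanishing on $A$.

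Ueda \cite[Theorem 2.9]{Ueda11} proved that weak relative compactness of a subset of $M_\star/A_\perp$ is equivalent to that of its set of Hahn--Banach (i.e., norm-preserving) extensions, and to that of the absolute values. His proof, the only one we know of, rests on the non-commutative peak set theorem of \cite{Ueda09} and its consequences: the Lebesgue decomposition, the property (V$^\star$) and the Gleason--Whitney theorem. It also uses an interpolation lemma after Chaumat, estimates for unbounded Hilbert transforms, and theorems of Sakai \cite{Sakai}, Akemann \cite{Akemann} and Sait\^o \cite{Saito} on $M_\star$.

Our main purpose is to prove the same theorem without any of these. The key is Lemma \ref{L-room}: given $x\in M$ with $\Vert x\Vert_\infty\le1/2$, any contraction in $A$ can be moved within $A$, by at most $3\Vert x\Vert_2$ in the $2$-norm, so that adding $x$ to it still gives a contraction. We apply this twice. At an element where a functional attains its norm, it shows that Hahn--Banach extension increases the modulus of continuity of the functional by a factor of at most $4$. At an element given by the Baire category theorem, it shows that these moduli detect weak compactness. The theorem follows at once.

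Several ideas are borrowed. Making room in the unit ball of $H^\infty(\mathbb{D})$ by means of outer functions goes back to Havin \cite{Havin}. The Baire argument is that of the Vitali--Hahn--Saks theorem, as adapted in \cite{Sakai}, \cite{Akemann} and \cite[Lemma 2.7]{Ueda11}. This last lemma, in which a contraction is also multiplied on both sides by elements of $A$ close to $1$, is the closest earlier work, and norm-attaining elements are used in \cite[Lemma 2.4]{Ueda11}. What we add is the exact choice of the two multipliers, which leaves no error terms, and the observation that the resulting lemma controls the extensions directly when $x$ is allowed to lie outside $A$.

Two supplements, on the uniqueness of the extension and on the semifinite case, are given in \S3. The proof does not depend on them.

\section{Weakly Relatively Compact Subsets in $M_\star/A_\perp$}

Let $A=H^\infty(M,\tau)$. Note that $A^*$ and $M$ itself are non-commutative $H^\infty$-algebras too. We regard $M_\star/A_\perp$ as the subspace of normal (i.e., $\sigma$-weakly continuous) functionals in $A^\star$. Write $A_1$ for the closed unit ball of $A$, and $\Vert x\Vert_2:=\tau(x^*x)^{1/2}$. Since $\tau$ is a trace,
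\[
\Vert x^*\Vert_2=\Vert x\Vert_2,\qquad
\Vert yxz\Vert_2\le\Vert y\Vert_\infty\Vert x\Vert_2\Vert z\Vert_\infty .
\]
On bounded sets the $2$-norm induces the strong operator topology of $M$ acting on $L^2(M,\tau)$. As is standard, $A_1$ is complete in the $2$-norm, and an element of $A^\star$ is normal if and only if it is $2$-norm continuous on $A_1$ (see \cite[Theorem 2.6 in Ch.~II]{Takesaki}).

We use Arveson's factorization theorem in the following form:
\begin{quote}
{\it Every positive invertible $s\in M$ can be written as $s=b^*b$ with $b$ invertible and $b,b^{-1}\in A$.}
\end{quote}
See \cite[Theorem 4.2.1]{Arveson}, whose maximality hypothesis is automatic by \cite[Theorem 7]{Exel}, or apply \cite[Theorem 3.1]{BekjanXu} to $s^{1/2}$ with $p=q=\infty$. For $H^\infty(\mathbb{D})$, $b$ is just the outer function of modulus $s^{1/2}$.

\begin{lemma}\label{L-room}
Let $a\in A_1$, and let $x\in M$ satisfy $\Vert x\Vert_\infty\le1/2$. Then there is $a'\in A_1$ such that
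\[
\Vert a'+x\Vert_\infty\le1\quad\text{and}\quad\Vert a-a'\Vert_2\le3\Vert x\Vert_2 .
\]
\end{lemma}

\begin{proof}
Put $s:=1-|x|\ge1/2$ and write $s=b^*b$ with $b,b^{-1}\in A$. Since $E$ is multiplicative on $A$, the element $d:=E(b)$ is invertible with $d^{-1}=E(b^{-1})$. Multiplying $b$ on the left by a unitary in $D$, we may assume that $d$ is positive. Then $d+d^{-1}\ge2$, and so
\begin{align*}
\Vert1-b\Vert_2^2+\Vert1-b^{-1}\Vert_2^2
&=2-2\tau(d+d^{-1})+\tau(s+s^{-1})\\
&\le\tau(s+s^{-1}-2)=\tau(|x|^2s^{-1})\le2\Vert x\Vert_2^2 .
\end{align*}
Doing the same with $A^*$ and $x^*$ and taking the adjoint, we obtain a second element $c\in A$. Altogether,
\[
b^*b+|x|=1,\qquad cc^*+|x^*|=1,\qquad
\Vert1-b\Vert_2,\ \Vert1-c\Vert_2\le\sqrt2\,\Vert x\Vert_2 .
\]
Set $a':=cab\in A_1$. From $a-a'=(1-c)a+ca(1-b)$ we get $\Vert a-a'\Vert_2\le2\sqrt2\,\Vert x\Vert_2\le3\Vert x\Vert_2$. If $x=v|x|$ is the polar decomposition, then
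\[
a'+x=\begin{pmatrix}c&|x^*|^{1/2}\end{pmatrix}
\begin{pmatrix}a&0\\0&v\end{pmatrix}
\begin{pmatrix}b\\|x|^{1/2}\end{pmatrix},
\]
which is a product of three contractions.
\end{proof}

For $\varphi\in A^\star$, $W\subseteq A^\star$ and $0<t\le1$ define the moduli of continuity
\[
\mu_t(\varphi):=\sup\{|\varphi(x)|\,\big|\,x\in A_1,\ \Vert x\Vert_2\le t\},\qquad
\mu_t(W):=\sup_{\varphi\in W}\mu_t(\varphi).
\]
For functionals on $M$ the same notation is used, with $M$ in place of $A$. Clearly $t\Vert\varphi\Vert\le\mu_t(\varphi)$, and $\varphi$ is normal if and only if $\mu_t(\varphi)\to0$ as $t\to0$.

\begin{lemma}\label{L-ext}
If $\psi\in M^\star$ is a Hahn--Banach extension of $\varphi\in M_\star/A_\perp$, then
\[
\mu_t(\varphi)\le\mu_t(\psi)\le4\mu_t(\varphi),\qquad0<t\le1 .
\]
In particular, $\psi$ is normal.
\end{lemma}

\begin{proof}
The first inequality is trivial. For the second, choose $a\in A_1$ with $\varphi(a)=\Vert\varphi\Vert$, using the $\sigma$-weak compactness of $A_1$. Let $x\in M$ satisfy $\Vert x\Vert_\infty\le1$ and $\Vert x\Vert_2\le t$; after a rotation, $\psi(x)\ge0$. Lemma \ref{L-room}, applied to $a$ and $x/2$, gives $a'\in A_1$ with
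\[
\operatorname{Re}\varphi(a')+\psi(x)/2=\operatorname{Re}\psi(a'+x/2)\le\Vert\psi\Vert=\varphi(a).
\]
Thus $\psi(x)\le4\operatorname{Re}\varphi(y)$, where $y:=(a-a')/2\in A_1$ and $\Vert y\Vert_2\le3t/4$.
\end{proof}

The next lemma is an analogue of the Dunford--Pettis criterion. For $A=M$ it goes back to \cite{Sakai} and \cite{Akemann}, and for function algebras to \cite{CnopDelbaen}. Its `only if' part is essentially \cite[Lemma 2.7]{Ueda11}.

\begin{lemma}\label{L-DP}
A subset $W\subseteq M_\star/A_\perp$ is weakly relatively compact if and only if $\mu_t(W)\to0$ as $t\to0$.
\end{lemma}

\begin{proof}
Assume $\mu_t(W)\to0$. Then $W$ is bounded, so its weak$^\star$ closure in $A^\star$ is weak$^\star$ compact. Each $\varphi$ in this closure satisfies $\mu_t(\varphi)\le\mu_t(W)$ and hence is normal. So the closure is a weakly compact subset of $M_\star/A_\perp$.

Conversely, suppose that $W$ is weakly relatively compact but $\mu_t(W)\not\to0$. Then there are $\varepsilon>0$, $\varphi_k\in W$ and $x_k\in A$ with
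\[
\Vert x_k\Vert_\infty\le1/2,\qquad\Vert x_k\Vert_2\to0,\qquad|\varphi_k(x_k)|\ge3\varepsilon .
\]
By the Eberlein--\v{S}mulian theorem we may assume that $\varphi_k$ converges weakly to some $\varphi\in M_\star/A_\perp$. The $2$-norm closed sets
\[
F_m:=\{a\in A_1\,\big|\,|(\varphi_k-\varphi)(a)|\le\varepsilon\text{ for all }k\ge m\}
\]
cover $A_1$, so by the Baire category theorem some $F_m$ has an interior point $a$ relative to $A_1$. Lemma \ref{L-room}, applied to $a$ and $x_k$, gives $a_k$ such that both $a_k$ and $a_k+x_k$ lie in $A_1$ and tend to $a$ in the $2$-norm. For large $k$ both lie in $F_m$, whence $|(\varphi_k-\varphi)(x_k)|\le2\varepsilon$. Since $\varphi(x_k)\to0$, this is a contradiction.
\end{proof}

For $\varphi\in M_\star/A_\perp$ let $\tilde\varphi$ be its Hahn--Banach extension to $M$, which lies in $M_\star$ by Lemma \ref{L-ext}. (It is unique, see Proposition \ref{P-unique}, but any choice would do in what follows.) Let $|\tilde\varphi|\in M_\star^+$ be its absolute value, and put $|\varphi|:=|\tilde\varphi|\big|_A$. We can now prove the main theorem.

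\begin{theorem}[Ueda]\label{T-main}
For $W\subseteq M_\star/A_\perp$, if one of the following four sets is weakly relatively compact, then all of them are{\rm:}
\begin{itemize}
\item[(1)] $W\subseteq M_\star/A_\perp${\rm;}
\item[(2)] $\tilde W:=\{\tilde\varphi\,|\,\varphi\in W\}\subseteq M_\star${\rm;}
\item[(3)] $|W|:=\{|\varphi|\,\big|\,\varphi\in W\}\subseteq M_\star/A_\perp${\rm;}
\item[(4)] $|\tilde W|:=\{|\tilde\varphi|\,\big|\,\varphi\in W\}\subseteq M_\star$.
\end{itemize}
\end{theorem}

\begin{proof}
By the polar decomposition, $\tilde\varphi=|\tilde\varphi|(\,\cdot\,v)$ and $|\tilde\varphi|=\tilde\varphi(\,\cdot\,v^*)$ for a partial isometry $v\in M$. Hence $\mu_t(\tilde\varphi)=\mu_t(|\tilde\varphi|)$. Also, $|\tilde\varphi|$ attains its norm at $1\in A$, so it is a Hahn--Banach extension of $|\varphi|$. Lemma \ref{L-ext} therefore gives
\[
\mu_t(W)\le\mu_t(\tilde W)\le4\mu_t(W),\qquad
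\mu_t(|W|)\le\mu_t(|\tilde W|)\le4\mu_t(|W|),
\]
and the two middle terms are equal. Now apply Lemma \ref{L-DP} to $A$ and to $M$.
\end{proof}

Recall that the Mackey topology on a dual space is that of uniform convergence on the weakly relatively compact subsets of the predual. Restriction to $A$ preserves weak relative compactness, and $W$ is the restriction of $\tilde W$. So we recover \cite[Corollary 2.10]{Ueda11}:

\begin{corollary}
The Mackey topology of $M$ restricts to the Mackey topology of $A$.
\end{corollary}

\section{Supplementary Results}

\subsection{Uniqueness of the Extension}
The non-commutative Gleason--Whitney theorem (\cite{BL07}, \cite{Ueda09}; see \cite{BL18} for $\sigma$-finite $M$) says that a normal functional on $A$ has exactly one Hahn--Banach extension, and that this extension is normal. Lemma \ref{L-ext} reproves the normality. For completeness we recall how uniqueness follows, by the argument of \cite[Remark 2.5]{Ueda11}.

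\begin{proposition}\label{P-unique}
Each $\varphi\in M_\star/A_\perp$ has only one Hahn--Banach extension to $M$.
\end{proposition}

\begin{proof}
We may assume $\Vert\varphi\Vert=1$. Fix $a\in A_1$ with $\varphi(a)=1$, and let $\psi$ be a Hahn--Banach extension. It is normal, so $\psi(x)=(x\xi|\eta)$ with unit vectors $\xi,\eta\in L^2(M,\tau)$. From $(a\xi|\eta)=1$ we get $a\xi=\eta$ and $a^*\eta=\xi$. The normal state $\omega(x):=(x\eta|\eta)$ satisfies $\omega(y)=\varphi(ya)$ for $y\in A$. Hence $\varphi$ determines $\omega$ on $A+A^*$, and so on $M$. Finally $\psi(x)=\omega(xa^*)$ for all $x\in M$.
\end{proof}

\subsection{Semifinite Traces}
It is noted in \cite[\S3.1]{Ueda11} that passing to absolute values can destroy weak compactness when the trace is only semifinite. The following example shows that passing to Hahn--Banach extensions can do so as well. It does not rule out other liftings.

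Let $M=B(\ell^2\oplus\ell^2)$ with its usual trace, and let $A$ consist of the operators leaving the first summand invariant. Let $\{e_n\}_{n\ge0}$ and $\{f_n\}_{n\ge0}$ be orthonormal bases of the first and second summands, and put
\[
\psi_n(x):=(x(e_n+f_0)\,|\,e_0+f_n),\qquad n\ge1 .
\]
The partial isometry given by $e_n\mapsto e_0$, $f_0\mapsto f_n$ belongs to $A$, and $\psi_n$ attains its norm $2$ there. So $\psi_n$ is a Hahn--Banach extension of $\psi_n|_A$. For $a\in A$ we have $(ae_n|f_n)=0$, hence $\psi_n(a)\to(af_0|e_0)$. Thus $\{\psi_n|_A\}$ converges weakly in $M_\star/A_\perp$. On the other hand, for any bounded scalar sequence $\{\alpha_n\}$, the operator $x$ that sends $e_n$ to $\alpha_nf_n$ $(n\ge1)$ and kills the other basis vectors satisfies $\psi_n(x)=\alpha_n$. Hence no subsequence of $\{\psi_n\}$ converges weakly in $M_\star$.

\begin{thebibliography}{99}

\bibitem{Akemann} C.~A. Akemann, The dual space of an operator algebra, {\it Trans. Amer. Math. Soc.} {\bf 126} (1967), 286--302.

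\bibitem{Arveson} W.~B. Arveson, Analyticity in operator algebras, {\it Amer. J. Math.} {\bf 89} (1967), 578--642.

\bibitem{BekjanXu} T.~N. Bekjan and Q. Xu, Riesz and Szeg\"o type factorizations for noncommutative Hardy spaces, {\it J. Operator Theory} {\bf 62} (2009), 215--231; arXiv:0705.1947.

\bibitem{BL07} D.~P. Blecher and L.~E. Labuschagne, Noncommutative function theory and unique extensions, {\it Studia Math.} {\bf 178} (2007), 177--195.

\bibitem{BL18} D.~P. Blecher and L.~E. Labuschagne, Ueda's peak set theorem for general von Neumann algebras, {\it Trans. Amer. Math. Soc.} {\bf 370} (2018), 8215--8236; arXiv:1605.08932.

\bibitem{CnopDelbaen} I. Cnop and F. Delbaen, A Dunford--Pettis theorem for $L^1/H^{\infty\perp}$, {\it J. Funct. Anal.} {\bf 24} (1977), 364--378.

\bibitem{Delbaen} F. Delbaen, Weakly compact sets in $L^1/H^1_0$, {\it S\'eminaire Maurey--Schwartz} (1977--1978), Exp. No.~8, 1--4.

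\bibitem{Exel} R. Exel, Maximal subdiagonal algebras, {\it Amer. J. Math.} {\bf 110} (1988), 775--782.

\bibitem{Havin} V.~P. Havin, Weak completeness of the space $L^1/H^1_0$ (in Russian), {\it Vestnik Leningrad. Univ.} (1973), no.~13, 77--81.

\bibitem{Kisljakov} S.~V. Kisljakov, On the conditions of Dunford--Pettis, Pe{\l}czy\'nski, and Grothendieck, {\it Soviet Math. Dokl.} {\bf 16} (1975).

\bibitem{Pelczynski} A. Pe{\l}czy\'nski, {\it Banach Spaces of Analytic Functions and Absolutely Summing Operators}, CBMS Regional Conf. Ser. in Math. {\bf 30}, Amer. Math. Soc., 1977.

\bibitem{Saito} K. Sait\^o, On the preduals of $W^*$-algebras, {\it T\^ohoku Math. J.} {\bf 19} (1967), 324--331.

\bibitem{Sakai} S. Sakai, On topologies of finite $W^*$-algebras, {\it Illinois J. Math.} {\bf 9} (1965), 236--241.

\bibitem{Takesaki} M. Takesaki, {\it Theory of Operator Algebras I}, Springer, 1979.

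\bibitem{Ueda09} Y. Ueda, On peak phenomena for non-commutative $H^\infty$, {\it Math. Ann.} {\bf 343} (2009), 421--429.

\bibitem{Ueda11} Y. Ueda, On the predual of non-commutative $H^\infty$, {\it Bull. Lond. Math. Soc.} {\bf 43} (2011), 886--896. Numbering follows arXiv:1002.3672.

\end{thebibliography}

\end{document}
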